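\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\ESD}{\textrm{Edge-SD}}

\title{A short token-counting proof of the extreme point property\\ for Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Feedback Vertex Set problem (FVS) asks for a cheapest set of vertices that meets every cycle of an undirected graph. Chandrasekaran, Chekuri, and Kulkarni \cite{CCK26} recently proved that, if the graph has a cycle, then every extreme point of the Strong-Density polyhedron for FVS has a coordinate of value at least $1/2$. They proved the same for the Edge-Strong-Density polyhedron, and obtained $2$-approximations by iterative rounding. We give a short, self-contained proof of both extreme point theorems. One induction shows that the tight rows are generated by non-negative vectors whose sum is at most the row of the whole graph. One weighted count then shows that these vectors are too few to determine a point with all coordinates below $1/2$.
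\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} of a graph $G=(V,E)$ is a set of vertices whose deletion leaves a forest. In the Feedback Vertex Set problem (FVS), vertices have non-negative costs and we seek such a set of minimum total cost. Bafna, Berman, and Fujito \cite{BBF99} and Becker and Geiger \cite{BG96} gave $2$-approximations, and the Unique Games Conjecture rules out any smaller constant \cite{KR08}. Chudak, Goemans, Hochbaum, and Williamson \cite{CGHW98} explained these algorithms through the primal-dual method. Fiorini conjectured that their LP relaxation has the extreme point property needed for iterative rounding; see \cite[Conjecture 1]{CCFKW25} and the account in \cite{CCK26}. Chandrasekaran, Chekuri, and Kulkarni \cite{CCK26} settled the conjecture. The purpose of this note is to give a simpler proof.

Two polyhedra are involved, the first from \cite{CGHW98} and the second from \cite{CCK26}. For $S\subseteq V$, we write $E[S]$ for the set of edges with both ends in $S$, and $d_S(u)$ for the number of these edges at $u$. For $F\subseteq E$, we write $V(F)$ for the set of ends of edges of $F$, and $d_F(u)$ for the number of edges of $F$ at $u$. Graphs are finite and simple.

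\begin{definition}[Strong Density Polyhedron]
$P_{\SD}(G)$ consists of all $x\in[0,1]^V$ such that
\[
\sum_{u\in S}(d_S(u)-1)x_u\ \ge\ |E[S]|-|S|+1\qquad\text{for every $S\subseteq V$ with $E[S]\neq\emptyset$.}
\]
\end{definition}

\begin{definition}[Edge Strong Density Polyhedron]
$P_{\ESD}(G)$ consists of all $x\in[0,1]^V$ such that
\[
\sum_{u\in V(F)}(d_F(u)-1)x_u\ \ge\ |F|-|V(F)|+1\qquad\text{for every non-empty $F\subseteq E$.}
\]
\end{definition}

We reprove both structural theorems of \cite{CCK26}.

\begin{theorem}[Extreme Point Property of Strong Density Polyhedron]\label{thm:sd}
If $G$ has a cycle, then every extreme point $x$ of $P_{\SD}(G)$ has $x_u\ge 1/2$ for some $u\in V$.
\end{theorem}

\begin{theorem}[Extreme Point Property of Edge Strong Density Polyhedron]\label{thm:esd}
If $G$ has a cycle, then every extreme point $x$ of $P_{\ESD}(G)$ has $x_u\ge 1/2$ for some $u\in V$.
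\end{theorem}

\paragraph{Iterative Rounding Algorithms.}
The $2$-approximations of \cite{CCK26} repeatedly solve an LP, select a vertex of value at least $1/2$, and delete it. They depend on Theorems \ref{thm:sd} and \ref{thm:esd} only through their statements, so we refer to that paper for the algorithms.

\subsection{Technical Overview and AI Disclosure}

To our knowledge, the only earlier proofs are those of \cite{CCK26}, which treat the two polyhedra separately. Each constructs a laminar or almost-laminar basis of tight sets and refines it until its members are $2$-connected. It then shows that nested members differ in a support vertex, bounds the number of vertices that tight sets can share, and counts support vertices by induction over the resulting forest.

We need none of these steps. Suppose that $x$ is an extreme point of $P_{\ESD}(G)$ with all coordinates below $1/2$, and let $N$ be its support. We may assume that all degrees $d(u)$ are at least $2$. Give each $u\in N$ a supply of $d(u)-1$ tokens, each worth $1-2x_u>0$. The single constraint for $F=E$ says that all the tokens together are worth at most $|N|-2$.

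On the other hand, the tight rows are generated by non-negative integer vectors that can be paid for out of this supply (Lemma \ref{lem:gen}). The proof splits off a maximal tight proper subset and recurses; it starts from the fact that every single edge is tight. The tokens paid for each generator have an integer total worth. An extreme point needs $|N|$ generators that are non-zero on $N$, and so it needs tokens worth at least $|N|$. This contradiction proves Theorem \ref{thm:esd}. Theorem \ref{thm:sd} follows because the two polyhedra agree below $1/2$.

\paragraph{Declaration.} The proof and the text of this note were produced by an AI system (Claude).

\subsection{Related Work}

The closest work is \cite{CCK26}. From it we take the edge polyhedron, the inclusion $P_{\ESD}(G)\subseteq P_{\SD}(G)$, and the uncrossing of tight edge sets (Lemma \ref{lem:uncross}), and we include proofs of the last two. The observation that the edge weights $1-x_u-x_v$ are positive below the threshold underlies the conditional supermodularity of \cite{CCFKW25}. We use it in Section \ref{sec:sd}.

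Uncrossing followed by counting is the method of Jain \cite{Jain01}; see the book \cite{LRS11}. Fractional token arguments, in which a tight set minus its children receives a positive integer amount, are due to Bansal, Khandekar, and Nagarajan \cite{BKN09} and to Nagarajan, Ravi, and Singh \cite{NRS10}. The latter use a share of $1-2x_e$ in their proof of Jain's theorem. Our count follows this pattern: unrolling the induction in Lemma \ref{lem:gen} gives a laminar family, and our generators are the differences between the row of a set and the rows of its children. A similar bound on the rank of tight constraints is standard for matroid polytopes; see \cite[Lemma 3.2]{CZ26} for a recent statement. Our contribution is the token supply that makes this method work for FVS, together with the direct induction and the reduction of Theorem \ref{thm:sd} to Theorem \ref{thm:esd}.

\paragraph{Organization.} Section \ref{sec:esd} proves Theorem \ref{thm:esd}, and Section \ref{sec:sd} deduces Theorem \ref{thm:sd}. Neither section relies on an outside result.

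\section{Extreme Point Property of Edge Strong Density Polyhedron}\label{sec:esd}

Suppose that Theorem \ref{thm:esd} fails, and take a counterexample with as few vertices as possible. Thus, throughout this section, $G=(V,E)$ has a cycle and $x$ is an extreme point of $P_{\ESD}(G)$ with $x_u<1/2$ for all $u\in V$.

\paragraph{Notation.}
Let $\one_S\in\R^V$ be the indicator vector of $S\subseteq V$. Vectors are compared coordinatewise. For $F\subseteq E$, regard $d_F$ as a vector in $\R^V$ and put
\[
\row(F):=d_F-\one_{V(F)}\ \ge 0,\qquad b(F):=|F|-|V(F)|+1 .
\]
The constraint for a non-empty set $F$ is $\row(F)\cdot x\ge b(F)$, and we call $F$ \emph{tight} if equality holds. Every single edge is tight, since its constraint is $0\ge 0$. For disjoint $A,B\subseteq E$, we have $d_A+d_B=d_{A\cup B}$ and $\one_{V(A)}+\one_{V(B)}\ge\one_{V(A\cup B)}$, so
\begin{equation}\label{eq:super}
\row(A)+\row(B)\le\row(A\cup B).
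\end{equation}

We begin with the usual removal of vertices of low degree.

\begin{lemma}\label{lem:degree}
Every vertex of $G$ has degree at least $2$.
\end{lemma}
\begin{proof}
Suppose $v$ has degree at most $1$. If $e$ is an edge at $v$ and $F\supsetneq\{e\}$, then $\row(F)\ge\row(F-e)$. Also $b(F)\le b(F-e)$, because removing $e$ loses one edge and at least one vertex. So the constraint for $F$ follows from the constraint for $F-e$ and non-negativity. The constraint for $\{e\}$ is trivial. Hence $P_{\ESD}(G)=P_{\ESD}(G-v)\times[0,1]$, and $x$ restricts to an extreme point of $P_{\ESD}(G-v)$. As $G-v$ still has a cycle, this is a smaller counterexample.
\end{proof}

\subsection{Uncrossing}

\begin{lemma}[Uncrossing Tight Edge Sets]\label{lem:uncross}
If $A$ and $B$ are tight and share an edge, then $A\cup B$ and $A\cap B$ are tight, and $\row(A\cup B)+\row(A\cap B)=\row(A)+\row(B)$.
\end{lemma}
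\begin{proof}
Let $D:=(V(A)\cap V(B))\setminus V(A\cap B)$, so that $\one_{V(A\cup B)}+\one_{V(A\cap B)}=\one_{V(A)}+\one_{V(B)}-\one_D$. Degrees and edge counts are modular, and therefore
\begin{align*}
\row(A\cup B)+\row(A\cap B)&=\row(A)+\row(B)+\one_D,\\
b(A\cup B)+b(A\cap B)&=b(A)+b(B)+|D|.
\end{align*}
Since $A$ and $B$ are tight, the slacks of the constraints for $A\cup B$ and $A\cap B$ add up to $\sum_{u\in D}(x_u-1)$. Both slacks are non-negative, and every $x_u$ is less than $1$. So $D=\emptyset$ and both slacks are zero.
\end{proof}

\subsection{Non-negative Generators}

For $F\subseteq E$, let $\Lambda(F)$ be the additive group generated by the vectors $\row(A)$ with $A\subseteq F$ tight. The next lemma replaces the structured basis.

\begin{lemma}[Non-negative Generators]\label{lem:gen}
For every non-empty $F\subseteq E$, the group $\Lambda(F)$ is generated by a finite list of non-negative vectors whose sum is at most $\row(F)$.
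\end{lemma}
\begin{proof}
We use induction on $|F|$. If $|F|=1$, then $\Lambda(F)=\{0\}$ and the empty list works. Let $|F|\ge2$. Single edges are tight, so we can choose $B$ inclusionwise maximal among the tight proper subsets of $F$. Concatenate the lists for $B$ and $F\setminus B$, and let $a$ be the sum of all their vectors. By \eqref{eq:super},
\[
a\le\row(B)+\row(F\setminus B)\le\row(F).
\]
If $F$ is tight, append the vector $\row(F)-a$ to the list. In either case, the list consists of non-negative vectors of $\Lambda(F)$, and its sum is at most $\row(F)$.

We check that the list generates $\row(A)$ for every tight $A\subseteq F$. This holds by induction if $A\subseteq B$ or $A\subseteq F\setminus B$. Otherwise, $A$ meets both $B$ and $F\setminus B$. By Lemma \ref{lem:uncross}, the sets $A\cap B$ and $A\cup B$ are tight, and the maximality of $B$ forces $A\cup B=F$. Thus $F$ is tight and
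\[
\row(A)=\row(F)+\row(A\cap B)-\row(B).
\]
The first term on the right is the sum of the list, and the other two lie in $\Lambda(B)$.
\end{proof}

\subsection{Counting for Contradiction}

\begin{proof}[Proof of Theorem \ref{thm:esd}]
Let $N:=\{u\in V:x_u>0\}$, and let $a_1,\dots,a_k$ be the list given by Lemma \ref{lem:gen} for $F=E$. Define the \emph{worth} of a vector $a\in\R^V$ by
\[
\tau(a):=\sum_{u\in N}(1-2x_u)\,a(u)\ =\ \sum_{u\in N}a(u)-2\,a\cdot x .
\]
The second expression shows that $\tau$ is an integer on every tight row, and hence on every $a_i$. The coefficients $1-2x_u$ in the first expression are positive. So $\tau(a_i)\ge0$ for all $i$, and $\tau(a_i)\ge1$ whenever $a_i$ is not identically zero on $N$.

The restrictions of $a_1,\dots,a_k$ to $N$ span $\R^N$. Otherwise, some non-zero vector $y$ supported on $N$ would be orthogonal to all the $a_i$, and thus to all tight rows. Since $0<x_u<1$ on $N$, both $x+\epsilon y$ and $x-\epsilon y$ would be feasible for small $\epsilon>0$, and $x$ would not be extreme. So at least $|N|$ of the $a_i$ are non-zero on $N$. As $\sum_i a_i\le\row(E)$, we get
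\[
|N|\ \le\ \sum_{i=1}^k\tau(a_i)\ \le\ \tau(\row(E)).
\]

Write $d(u)$ for the degree of $u$ in $G$. By Lemma \ref{lem:degree}, $V(E)=V$. The constraint for $E$ therefore gives $2\,\row(E)\cdot x\ge 2|E|-2|V|+2=\sum_{u\in V}(d(u)-2)+2$. Hence
\begin{align*}
\tau(\row(E))\ &\le\ \sum_{u\in N}(d(u)-1)-\sum_{u\in V}(d(u)-2)-2\\
&=\ |N|-2-\sum_{u\in V\setminus N}(d(u)-2)\ \le\ |N|-2,
\end{align*}
where the last step uses Lemma \ref{lem:degree} again. The two bounds contradict each other.
\end{proof}

\section{Extreme Point Property of Strong Density Polyhedron}\label{sec:sd}

We now let $G$ be an arbitrary graph and compare the two polyhedra.

\begin{lemma}[Agreement below $1/2$]\label{lem:agree}
We have $P_{\ESD}(G)\subseteq P_{\SD}(G)$. Conversely, if $x\in P_{\SD}(G)$ and $x_u<1/2$ for all $u\in V$, then $x\in P_{\ESD}(G)$.
\end{lemma}
\begin{proof}
For $x\in[0,1]^V$, $S\subseteq V$, and $F\subseteq E[S]$, put
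\[
s(S,F):=\sum_{u\in S}(1-x_u)-\sum_{uv\in F}(1-x_u-x_v)-1 .
\]
The constraint of $P_{\SD}(G)$ for $S$ is $s(S,E[S])\ge0$, and the constraint of $P_{\ESD}(G)$ for $F$ is $s(V(F),F)\ge0$. If $x\in P_{\ESD}(G)$ and $F=E[S]\neq\emptyset$, then $s(S,F)\ge s(V(F),F)\ge0$, because each $1-x_u$ is non-negative. If $x\in P_{\SD}(G)$ has all coordinates below $1/2$, $F\neq\emptyset$, and $S=V(F)$, then $s(S,F)\ge s(S,E[S])\ge0$, because each $1-x_u-x_v$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sd}]
Suppose an extreme point $x$ of $P_{\SD}(G)$ has all coordinates below $1/2$. By Lemma \ref{lem:agree}, $x$ lies in the subset $P_{\ESD}(G)$ of $P_{\SD}(G)$, so it is an extreme point of that subset too. This contradicts Theorem \ref{thm:esd}.
\end{proof}

\section{Conclusion}

The only features of the tight edge sets used in Lemma \ref{lem:gen} are that singletons are tight, that rows are superadditive, and that intersecting tight sets uncross. The threshold $1/2$ enters the count only to make the tokens positive. It would be interesting to know whether a similar supply of tokens exists for relaxations of Subset Feedback Vertex Set or Treewidth Deletion, the two problems that motivated the conjecture \cite{CCK26}.

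\end{document}
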